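\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\F}{\mathcal F}

\title{A Total One-Bit Catastrophe for Lempel-Ziv}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lempel-Ziv algorithm LZ78 \cite{ZL} builds its dictionary from left to right, so a small change in the input can affect all of the later parsing. Lagarde and Perifel \cite{LP} proved that the effect can survive in the limit: there is a binary sequence $S$ of compression ratio $0$ such that $0S$ has ratio at least $1/6075$. They asked whether the ratio can jump from $0$ to $1$.

We show that it can, and that one sequence works for all edits. Over any finite alphabet with at least two letters, we construct a computable sequence of ratio $0$ whose ratio becomes $1$ after any single insertion, deletion or substitution, at any position. We also determine how compressible such a sequence can be. A bound of $f(n)n/\log^2 n$ phrases on its prefixes of length $n$ is attainable if and only if $f$ tends to infinity.
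\end{abstract}

\section*{Keywords}
Compression ratio, Lempel-Ziv algorithm, one-bit catastrophe, sensitivity to edits, synchronization.

\section{Introduction}

Ziv and Lempel \cite{ZL} proved that LZ78 compresses every infinite sequence at least as well as any finite-state compressor. The best finite-state compression ratio of a sequence does not change when a few letters are edited, and one might expect the same of LZ78. However, each phrase of the algorithm begins where the previous one ended, so one extra letter may displace all later phrases.

Whether this can change the asymptotic ratio is the \emph{one-bit catastrophe} question, advertised by Lutz and stated in \cite{LS,PS,Lop}. Lagarde and Perifel \cite{LP} answered it with a sequence $S$ of ratio $0$ for which $0S$ has ratio at least $1/6075$. This bound leaves open the possibility that LZ78 still compresses $0S$ very well. In Section 7 of their paper they ask whether ratios $0$ and $1$ can be obtained.

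Later work has measured the worst-case effect of edits on finite words. For LZ78 there are lower bounds for substitutions and deletions \cite{AFI}, and a linear additive increase over growing alphabets \cite{FSNI}. The related algorithm LZ77 is much more stable \cite{AFI,BHLZ}. To our knowledge, the constant of \cite{LP} for infinite sequences has not been improved.

We prove that there is a sequence whose ratio tends to $0$, while the ratio tends to $1$ after any single edit. The same happens after adding or removing any nonempty prefix. This answers the question of Lagarde and Perifel. Moreover, for any $f$ tending to infinity, the first $n$ letters of the sequence need only $f(n)n/\log^2n$ phrases. We show that no other $f$ will do.

Our approach comes from the comparison of LZ78 with pushdown compressors by Albert, Mayordomo, Moser and Perifel \cite{AMMP}. They build a sequence in stages. Each stage repeats a random word that defeats a whole finite family of machines, and the family grows from stage to stage. LZ78 profits from the repetitions and the machines do not. In a second construction they control the LZ78 parsing with enumerations and flags. We combine these ideas and take as adversaries the copies of LZ78 that have read an edited prefix.

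From \cite{LP} we borrow the form of the repetitions, namely successive prefixes of random words, and the idea of inserting gadgets adaptively so that no offset is used too often. The new ingredients are gadgets that displace all the adversaries at once and can be used to build their own replacements, and a count showing that almost all of the edited sequence is covered by phrases of length $(1+o(1))\log n$.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:parsers} introduces the parsers of edited sequences. The construction is in Section \ref{sec:main} and the matching bound in Section \ref{sec:lower}. The longer proofs are collected in a technical appendix.

\section{Preliminaries}\label{sec:pre}

We fix an alphabet $\Sigma$ of size $\sigma\ge2$ containing $0$ and $1$. All logarithms have base $\sigma$. Letters are numbered from $0$, the factor of $w$ from letter $i$ to letter $j$ is $w[i..j]$, and $\lambda$ is the empty word. \emph{Position} $p$ is the point just before letter $p$.

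LZ78 cuts its input into \emph{phrases}. Each phrase is the shortest nonempty prefix of the remaining input that is not an earlier phrase. Let $P(w)$ be the number of complete phrases of $w$. A phrase is encoded by a pointer and a letter, so the output has $(1+o(1))P(w)\log P(w)$ symbols. For $S\in\Sigma^\infty$, with $P_n=P(S[0..n-1])$, the lower and upper compression ratios are
\[
\rho_{LZ}(S)=\liminf_{n\to\infty}\frac{P_n\log P_n}{n},\qquad
R_{LZ}(S)=\limsup_{n\to\infty}\frac{P_n\log P_n}{n}.
\]
Since phrases are distinct, $P_n\le(1+o(1))n/\log n$ \cite{ZL}, and both ratios lie in $[0,1]$.

Every nonempty proper prefix of a phrase is an earlier phrase. In particular, the phrases of a word of length $N$ have length at most $\sqrt{2N}$.

\section{Parsers}\label{sec:parsers}

\begin{definition}
The \emph{state} of a parser is a pair $(D,\pi)$, where the \emph{dictionary} $D$ is a finite prefix-closed set of words and $\pi\in D$ is the \emph{pending word}. The initial state is $(\{\lambda\},\lambda)$. On reading a letter $a$, the parser moves to $(D,\pi a)$ if $\pi a\in D$. Otherwise it completes the phrase $\pi a$ and moves to $(D\cup\{\pi a\},\lambda)$. Its \emph{text} is the word read so far. It has a \emph{boundary} at every position where $\pi=\lambda$.
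\end{definition}

We write $D_X$ for the current dictionary of a parser $X$. The parser that reads $S$ is called $M$.

\begin{definition}
For $u\in\Sigma^*$ and $d\ge0$, the \emph{variant} $(u,d)$ of $S$ is obtained by replacing the first $d$ letters of $S$ with $u$. After $u$, its parser reads the same letters as $M$, and we number the positions as in $S$. The variant \emph{merges} if, at some position $n\ge d$, its parser has the same state as $M$.
\end{definition}

A variant that merges has the same ratios as $S$. The state determines how often each letter occurs in the text, so merging is possible only if $u$ is a permutation of $S[0..d-1]$. We enumerate the parsers of all variants as $X_1,X_2,\dots$, in such a way that $|u|,d\le i$ for $X_i$.

The next lemma bounds the length of a phrase in terms of repetitions.

\begin{lemma}\label{lem:basic}
Let $W$ be the factor of length $k$ at position $p$ of a parser's text.
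\begin{enumerate}
\item A phrase starting at $p$ has length at most $k$ plus the number of earlier phrases that begin with $W$.
\item If $W$ has no earlier occurrence, there is a boundary in $(p,p+k]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The proper prefixes of length at least $k$ of the phrase are earlier phrases, which gives (1). If (2) fails, the pending word at position $p+k$ contains $W$, and this word is an earlier phrase.
\end{proof}

\subsection{Synchronizing a family of parsers}

Parsers with different dictionaries can be forced to have a common boundary.

\begin{lemma}\label{lem:sync}
Consider $\nu$ parsers. Suppose that each dictionary has only words shorter than $H$, and at most $K$ words of the form $0^p1$. For every $k$ there is a $\tau$ with $k\le\tau=O(k+\nu H+\nu^2K^2)$ such that all the parsers have a boundary after reading $0^\tau1$.
\end{lemma}
\begin{proof}
Let one parser read $0^T$. It completes a phrase within $H$ letters. From then on its pending words are powers of $0$, and it completes at most $\sqrt{2T}$ further phrases. So each $0^p$ is pending at most $\sqrt{2T}+1$ times. When $0^p$ is pending, a letter $1$ would complete a phrase unless $0^p1$ is in the dictionary, and reading zeros adds no such word. Hence the parser excludes at most $H+K(\sqrt{2T}+1)$ values of $\tau\le T$. It suffices to take $T>k+\nu(H+K(\sqrt{2T}+1))$.
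\end{proof}

\section{Every edit can destroy Lempel-Ziv compression}\label{sec:main}

Most of our sequence consists of successive prefixes of random words, and $M$ reads each prefix as one phrase. A parser that enters these prefixes at many different offsets cuts them into short phrases. To vary the offsets, we precede each prefix with a \emph{kick}, a phrase of $M$ whose length we can choose and which the other parsers have not learnt. Kicks are cut from words called \emph{spacers}. The other parsers gradually learn a spacer, so we use each spacer to build the next one. The first spacer of each stage is built with flags.

Fix a nondecreasing integer function $g=g(m)$ that tends to infinity and satisfies $g\le\log m$. Stage $m$ uses the parameters
\[
\delta=\lceil m^{1/4}\rceil,\qquad \Delta=8\delta,\qquad k=m+4\delta,\qquad r=g^4\Delta,\qquad \ell=\lfloor k^2/g\rfloor .
\]
Asymptotic notation refers to $m\to\infty$. We have $g=o(\delta)$, $r^2=o(k)$, $\sqrt\ell=o(k)$ and $g^3k=o(\ell)$. Also, $\sigma^\delta$ grows faster than any power of $m$.

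Let $m_0$ be large enough for all the estimates below. The sequence $S$ begins with the first $\sigma^{m_0}$ letters of $0101\cdots$ and continues with stages $m_0,m_0+1,\dots$. Stage $m$ deals with the family
\[
\F=\{M,X_1,\dots,X_g\}.
\]
It consists of an enumeration zone, a flag zone, and blocks $0,1,2,\dots$. It ends with the first block that brings the total length to at least $\sigma^{m+1}$. Lemmas \ref{lem:flags} and \ref{lem:block} will show that the two zones and block $0$ have length $o(\sigma^m)$, and that the other blocks are shorter than $m^5$. So all texts stay shorter than $\sigma^{m+2}$ during the stage.

\subsection{Enumerations and flags}\label{sub:flags}

The enumeration zone treats each $X\in\F$ in turn. We write the shortest prefix of $0101\cdots$ that brings $X$ to a boundary. Then, while some word of length at most $k-\Delta$ is missing from $D_X$, we write a shortest such word, which $X$ reads as one phrase. For the rest of the stage,
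\begin{equation}\label{eq:min}
\text{every new phrase of every parser in $\F$ is longer than $k-\Delta$.}
\end{equation}

A \emph{segment with content $\gamma$} is a word $\gamma0^\tau1$, where $\tau\ge k$ is least such that all parsers in $\F$ have a boundary at its end. The flag zone is written in three steps.
\begin{enumerate}
\item Write a segment with empty content. Choose a word $b\in0^{2k}1\Sigma^{2k-1}1$ that occurs in no text of $\F$, which is possible because $\sigma^{2k-1}>(g+1)\sigma^{m+2}$. Write $|b|$ segments with content $b$.
\end{enumerate}
Each of these $|b|$ segments adds to each dictionary its shortest missing prefix of $b$, if there is one. Thus $b$ is now in all the dictionaries. Let $a_X$ be the largest $a$ with $b1^a\in D_X$. The current \emph{flag} is $b1^{a_M+1}$, and the \emph{lag} of $X$ is $a_M-a_X$. The words of $D_X\setminus D_M$ are \emph{private} to $X$.
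\begin{enumerate}
\setcounter{enumi}{1}
\item For $i=g,g-1,\dots,1$, if $X_i$ has a private word, write a segment whose content is a shortest such word followed by the flag.
\item Write $\Delta$ segments, each with content the next two flags $b1^{a_M+1}b1^{a_M+2}$.
\end{enumerate}
A parser is \emph{active} in the stage if its lag is positive at the end of step 2.

\begin{lemma}\label{lem:active}
Suppose that $X_i$ has not merged by its turn in step 2. Suppose also that every $X_h$ with $h<i$, at its own turn, has either merged or has a private word shorter than $b$. Then $X_i$ is active.
\end{lemma}

After step 3, a flag separates $M$ from all active parsers at once.

\begin{lemma}\label{lem:flags}
Suppose that the flag zone is followed by at most $r+\Delta$ segments, each with content the flag followed by a word of length at most $2k$. If such a word starts at position $p$, then $M$ has a boundary at $p$, and no active parser has a boundary in $[p-\Delta,p+k-3\Delta]$. The two zones and these segments have total length $O(gm\sigma^{m-4\delta})$.
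\end{lemma}

\subsection{Repeating random words}\label{sub:random}

At the start of block $i$ we choose a list of words, called the \emph{strands of generation $i$}. Generation $0$ is a single \emph{spacer}, of length $k+r$. Each later generation has one \emph{carrier}, of length $\ell$, and $c=\lceil(\ell-k)/(g\Delta)\rceil$ spacers of length $k+r$.

\begin{definition}
A \emph{piece} of a strand is a prefix longer than $k-\Delta$, either unchanged or \emph{altered}. In an altered piece, the last letter is replaced by its successor in a fixed cyclic order on $\Sigma$. A piece is \emph{full} if its length is at least $k$. The \emph{next prefix} of a strand is its shortest prefix not in $D_M$. A \emph{gram} is a factor of length $\delta$ of a strand.
\end{definition}

Block $0$ consists of segments whose content is the flag followed by the next prefix of the first spacer. It ends when this spacer is in $D_M$. By \eqref{eq:min} it has at most $r+\Delta$ segments, so Lemma \ref{lem:flags} applies.

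Block $i\ge1$ is a concatenation of pieces of generations $i-1$ and $i$, each of which is a phrase of $M$. It begins by \emph{priming} the strands of generation $i$ one after another. To prime a strand, we write its next prefix repeatedly until its prefix of length $k$ is in $D_M$. This takes at most $\Delta$ pieces. All pieces after the priming are full, and the last one is of generation $i$. Their order is given in Section \ref{sub:kicks}. The results of this subsection hold for any block of this shape, and for any initial part of one.

For $i\ge1$ we require the following condition $(G_i)$.
\begin{enumerate}
\item[(a)] Grams at different places in the strands of generations $i-2$, $i-1$ and $i$ are different. (Generation $-1$ is empty.)
\item[(b)] If $A$ and $B$ are full pieces of generations $i-1$ or $i$, then no factor of length $k$ of $AB$ occurs in $0^k1b1^k$, or in the text of a parser of $\F$ at the start of block $i-1$.
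\end{enumerate}

\begin{lemma}\label{lem:supply}
The generations can be chosen so that $(G_i)$ holds for every block $i\ge1$ of the stage.
\end{lemma}

\begin{definition}
Let a piece of length $j$ start at position $p$. Position $p+t$ is \emph{offset $t$} of the piece. It is an \emph{inner offset} if $-\Delta<t<j-k+\Delta$, and a \emph{junction offset} if $j-k+\Delta\le t\le j-\Delta$.
\end{definition}

A factor of length $k$ that starts at a junction offset has at least $\Delta$ letters on each side of the end of the piece. Condition $(G_i)$ excludes accidental repetitions in the following sense.

\begin{lemma}[Repetition lemma]\label{lem:window}
The following statements hold during block $i\ge1$.
\begin{enumerate}
\item If $y$ is a strand of generation $i-1$ or $i$, every phrase of $M$ beginning with $y[0..k-1]$ was written as a piece of $y$.
\end{enumerate}
Let $W$ be a factor of length $k$ of the block that starts no earlier than the last priming piece, and let $X\in\F$.
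\begin{enumerate}
\setcounter{enumi}{1}
\item If $W$ starts at a junction offset, it has no earlier occurrence in the text of $X$.
\item If $W$ starts at inner offset $t$ of a piece of $y$, then every earlier occurrence in the text of $X$ starts at inner offset $t$ of an earlier piece of $y$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:phrases}
Let $X\in\F$, and let $A$ be a piece of $y$, of length $j$, written after the priming.
\begin{enumerate}
\item $X$ has a boundary at some offset of $A$ in $(-\Delta,k-\Delta]$. We call the least such offset the \emph{entry} of $X$ in $A$.
\item Suppose that $A$ is not the last piece of the block. A phrase of $X$ starting at offset $t\in(-\Delta,j-\Delta]$ has length at most $k$ plus the number of earlier pieces of $y$ in which $t$ is an inner offset and a boundary of $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
Offset $-\Delta$ of $A$ is a junction offset of the preceding piece. Both parts now follow from Lemmas \ref{lem:basic} and \ref{lem:window}.
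\end{proof}

\subsection{Displacing a family of parsers}\label{sub:kicks}

\begin{definition}
The \emph{wear} of a spacer $z$ for a parser $X$ is the number of pieces of $z$ written so far in which $X$ has a boundary at an inner offset. The spacer is \emph{ready} if $z\in D_M$, no altered piece of $z$ has been written, and its wear is at most $\Delta+2$ for every active parser. A \emph{kick} from $z$ is an altered piece of $z$, longer than $k$, that has not been written before.
\end{definition}

The first spacer is ready at the end of block $0$, since its wear is $0$ by Lemma \ref{lem:flags}. Once $z\in D_M$, each kick from $z$ is a phrase of $M$ by Lemma \ref{lem:window}(1). The active parsers, in contrast, cross a kick with phrases of length close to $k$. Changing the length of the kick therefore moves their entries in the following piece.

\begin{lemma}[Kick lemma]\label{lem:kick}
Suppose that the priming of block $i$ is over. Let $z$ be a spacer of generation $i-1$ or $i$ that was ready and has since supplied fewer than $2g\Delta$ kicks. Let $B$ be the next prefix of another strand of generation $i$. For each active $X$, let $E_X$ be a set of at most $g$ integers.

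Then there is a kick from $z$ such that, if we write it and then $B$, the entry in $B$ of every active $X$ is at least $2g\Delta$ and is not in $E_X$.
\end{lemma}

We can now describe the rest of block $i\ge1$. Let $x$ be its carrier. After the priming there are $c$ rounds, one for each spacer $z'$ of generation $i$. A round takes its kicks from the preceding spacer $z$, which for the first round is the last spacer of block $i-1$. It has three steps.
\begin{enumerate}
\item Write the next $g\Delta$ prefixes of $x$, or all that remain if there are fewer. Precede each with a kick given by Lemma \ref{lem:kick}, where $E_X$ is the set of offsets that have already been the entry of $X$ in at least $\ell/g$ pieces of $x$. There are fewer than $\ell$ pieces of $x$, so $|E_X|\le g$.
\item Write the next $g\Delta$ prefixes of $z'$. Precede each with a kick given by Lemma \ref{lem:kick}, with $E_X=\emptyset$.
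\item Write the remaining prefixes of $z'$, without kicks.
\end{enumerate}

A round uses at most $2g\Delta$ kicks, far fewer than the number of prefixes of $z'$. This is enough because, in step 3, the prefixes of $z'$ are long enough to displace the parsers on their own.

\begin{lemma}[Renewal lemma]\label{lem:renew}
If $z$ is ready at the start of a round, then $z'$ is ready at its end.
\end{lemma}

Thus every round can be carried out, and $S$ is well defined.

\subsection{A sequence that tolerates no edit}\label{sub:final}

We first count the phrases in one block.

\begin{lemma}\label{lem:block}
Each block $i\ge1$ of stage $m$ has length $(1+o(1))\ell^2/2$. It contains $O(g^3\ell)$ phrases of $M$. For every active $X$, it contains at least $(1-o(1))\ell^2/(2m)$ phrases of $X$ of length at most $2m$. These estimates are uniform in $i$ and $X$.
\end{lemma}

An active parser thus acquires many short private words. By Lemma \ref{lem:active}, it cannot then prevent parsers of larger index from becoming active. An induction on the index gives our main result.

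\begin{theorem}[Total catastrophe]\label{th:main}
Let $f$ tend to infinity. There is a sequence $S\in\Sigma^\infty$ such that
\[
R_{LZ}(S)=0,\qquad P(S[0..n-1])\le f(n)\frac{n}{\log^2n}\quad\text{for all large $n$},
\]
and every variant $S'$ of $S$ that does not merge satisfies
\[
\rho_{LZ}(S')=1 .
\]
\end{theorem}

\begin{corollary}\label{cor:edit}
There is a computable sequence $S$ with $R_{LZ}(S)=0$ such that $\rho_{LZ}(S')=1$ whenever $S'$ is obtained from $S$ by inserting, deleting or changing one letter, or by adding or removing a nonempty prefix. In particular, $\rho_{LZ}(0S)=1$.
\end{corollary}
\begin{proof}
Each such $S'$ is a variant $(u,d)$ in which $u$ is not a permutation of $S[0..d-1]$, so it does not merge. Every choice in the construction can be made by exhaustive search. Hence $S$ is computable if we take $g=\lfloor\log m\rfloor$.
\end{proof}

\section{Better compression rules out a total catastrophe}\label{sec:lower}

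Lagarde and Perifel \cite{LP} showed that adding a letter in front of a binary word of length $n$ with $G$ phrases gives at most $3\sqrt{nG}$ phrases. So $o(n/\log^2n)$ phrases are too few for any catastrophe. By keeping one more term in their count, we show that $O(n/\log^2n)$ phrases are too few for a total one.

\begin{theorem}\label{th:lower}
Let $C>0$. If $P(S[0..n-1])\le Cn/\log^2n$ for infinitely many $n$, then every variant $S'$ of $S$ satisfies
\[
\rho_{LZ}(S')\le\sqrt{C^2+2C}-C<1 .
\]
\end{theorem}

Together with Theorem \ref{th:main}, this gives the exact threshold.

\begin{corollary}
Let $f$ be a positive function. There is a sequence $S$ with $\rho_{LZ}(0S)=1$ and $P(S[0..n-1])\le f(n)n/\log^2n$ for all large $n$ if and only if $f$ tends to infinity.
\end{corollary}

\section{Conclusion}

One edit can move the LZ78 compression ratio across its whole range, and for a suitable sequence every edit does so. For this sequence, a change in finitely many letters either disappears from the state of the algorithm or removes all compression.

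Our kicks are chosen adaptively. We therefore leave open the other question of \cite{LP}, whether a catastrophe occurs without gadgets when one concatenates the prefixes of a typical word. We also do not know the best bound in Theorem \ref{th:lower} for a given $C$.

\newpage
\appendix
\begin{center}{\huge\bf Technical Appendix}\end{center}

\section{Proofs of Section \ref{sub:flags}}

We use three observations throughout.
\begin{itemize}
\item All parsers have a boundary at the end of each segment, so no phrase crosses it.
\item The word $b1$ ends with $11$. An occurrence of $b1$ in a segment therefore lies in its content. In particular, no phrase contains $b1$ at the end of step 1, and every $a_X$ is then $0$.
\item The word $b$ ends with $1$ and contains $0^{2k}$ only at its beginning, so two occurrences of $b$ cannot overlap. Since $b$ begins with $0$, the only occurrence of $b$ that meets a flag is the one at the start of the flag.
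\end{itemize}
Note also that $a_X$ grows only when $X$ completes the phrase $b1^{a_X+1}$.

\begin{proof}[Proof of Lemma \ref{lem:active}]
We first show that, between the segments of step 2, no dictionary word contains $b1^{a_M+1}$. This holds initially. Suppose that it holds before a segment with private word $w$. Then all lags are nonnegative, so no private word is a prefix of $b1^\infty$. All proper prefixes of $w$ are in $D_M$, because $w$ is shortest. Hence $M$ reads $w$ and the flag as two phrases, and $a_M$ grows by exactly one. Each occurrence of a word $b1^a$ in the content lies in $w$ or in the flag, since the flag begins with $0$. As $w$ is a dictionary word, the property is preserved.

Now consider the turn of $X_i$, the parser of a variant $(u,d)$. Both $X_i$ and $M$ are at a boundary, so $D_{X_i}\ne D_M$. Suppose that $D_{X_i}\subset D_M$. Then the words of $D_M\setminus D_{X_i}$ have total length $d-|u|\le i\le k-\Delta$. This is impossible, since $D_{X_i}$ contains all words of length at most $k-\Delta$. So $X_i$ has a private word, and a segment is written for a shortest one, $w$.

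In this segment $w$ is pending for $X_i$ when the flag starts. The phrase that begins with $w$ is not a prefix of $b1^\infty$, and the later phrases of the segment do not begin with $b1$. So $a_{X_i}$ is unchanged and the lag becomes positive.

A parser $X_h$ with $h<i$ contributes either no segment, or one whose content has a single occurrence of $b$. In such a segment $a_M$ grows by one and $a_{X_i}$ by at most one. The lag of $X_i$ stays positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flags}]
After step 2 we have $a_M\le g$, so active parsers have lags in $[1,g]$. Suppose that $X$ has lag $L\in[1,2\Delta]$ at the start of a segment whose content begins with the flag. Then $M$ reads the flag as one phrase. The parser $X$ completes $b1^{a_X+1}$, and has pending word $1^L$ at the end of the flag, because $1^L\in D_X$.

In step 3, therefore, $X$ has no boundary at the start of the second flag. Each segment increases $a_M$ by two and $a_X$ by one. After step 3 the lag lies in $(\Delta,2\Delta]$. Each further segment increases both $a_M$ and $a_X$ by one, so the lag $L$ is then constant. A phrase of $X$ starts at $p-L<p-\Delta$, and by \eqref{eq:min} it ends after $p+k-3\Delta$. This proves the assertion about boundaries.

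To bound the lengths we need the following fact, which we prove by induction along the construction of $S$.

\begin{claim}\label{cl:runs}
During stage $m$, the part of $S$ written so far has at most $15m^2$ occurrences of $Z_m=0^{m^3}1$.
\end{claim}

The word $Z_{m+1}$ has no more occurrences than $Z_m$, so it suffices to show that stage $m$ adds at most $15m$ occurrences of $Z_m$. In the enumeration zone, the words listed for one parser are distinct and have length at most $m$. So the runs of zeros in this zone have length $O(gm^2)=o(m^3)$. In blocks $i\ge1$ the runs have length $O(\delta)$, by $(G_i)$(a). Only the segments remain, and there are at most $1+|b|+g+\Delta+(r+\Delta)\le5m$ of them.

A private word contains at most one occurrence of $Z_m$. Otherwise at least $m^3$ of its prefixes would contain one. These prefixes are disjoint phrases in the text of its parser. But that text has at most one more occurrence than the written part of $S$, hence at most $15m^2+1<m^3$. So a segment adds at most three occurrences: one in a private word, one ending at the first $1$ of the flag that follows it, and one at the end of the segment. This proves the claim.

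While the texts are shorter than $\sigma^{m+2}$, all dictionary words have length $O(\sigma^{m/2})$. Since $k-\Delta=m-4\delta$, the enumeration zone has length $O(gm\sigma^{m-4\delta})$. By Claim \ref{cl:runs}, each dictionary has at most $2m^3$ words of the form $0^p1$. Lemma \ref{lem:sync} then shows that each segment has length $O(g\sigma^{m/2})$. The total is $O(gm\sigma^{m-4\delta})=o(\sigma^m)$. In particular, the assumed bound on the texts remains valid throughout.
\end{proof}

\section{Proofs of Section \ref{sub:random}}

\begin{proof}[Proof of Lemma \ref{lem:supply}]
Consider the start of block $i\ge0$, and assume that the grams within generation $i-1$ are different. The words forbidden by $(G_{i+1})$(b) are known at this point, and there are $O(g\sigma^m)$ of them. Choose the letters of generations $i$ and $i+1$ independently and uniformly.

Two grams at different places, at least one of them random, agree with probability $\sigma^{-\delta}$. This is also true when they overlap. A factor of length $k$ of $AB$, at a given place and for given choices of full pieces, is uniform in $\Sigma^k$. Indeed, its letters come from $k$ different places in the strands. This holds even when $A$ and $B$ come from the same strand, because $|A|\ge k$. The number of pairs of grams and of factors to consider is polynomial in $m$. So $(G_{i+1})$ fails with probability at most
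\[
m^{O(1)}\bigl(\sigma^{-\delta}+\sigma^{m-k}\bigr)\le\frac18 .
\]

Call a value of generation $i$ \emph{promising} if, given this value, $(G_{i+1})$ holds with probability at least $1/2$. By Markov's inequality, generation $i$ is promising with probability at least $3/4$.

Choose a promising generation $0$. If generation $i-1$ is promising, then its grams are different, and $(G_i)$ holds for at least half of the values of generation $i$. At least a quarter of the values both satisfy $(G_i)$ and are promising. We choose one of them and continue.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:window}]
By $(G_i)$(a), a strand has no run of more than $\delta$ equal letters.

For (1), condition $(G_i)$(b) shows that the phrase was written in block $i-1$ or $i$. The phrases of $M$ in block $0$ that are not pieces begin with $0^\Delta$, so the phrase is a piece. Its first gram shows that its strand is $y$. In particular, the priming of each strand ends with a piece of length exactly $k$.

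It follows that $W$ lies within at most two consecutive full pieces. So $(G_i)$(b) applies to $W$, and $W$ has no run of more than $2\delta+1$ equal letters.

Consider an earlier occurrence of $W$. By $(G_i)$(b), it ends after the start of block $i-1$. It therefore lies in a stretch made of pieces of generations $i-2$, $i-1$ and $i$, and, if $i\le2$, of \emph{gaps} of the form $0^\tau1$ or $0^\tau1b1^a$, with $\tau\ge k$ and $a\ge\Delta$. The occurrence is not inside a gap, by $(G_i)$(b). It is too short to contain one. By the bound on runs, it overlaps an end of a gap in at most $3\delta$ letters. Number the letters of $W$ from $0$ to $k-1$. In both occurrences, the letters with indices in $[3\delta,k-3\delta)$ are then covered by consecutive pieces.

\begin{claim}\label{cl:align}
Let $\Delta\le h\le k-\Delta$. If a piece starts at index $h$ in one of the two occurrences, then a piece starts at index $h$ in the other.
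\end{claim}

The factors with indices in $[h,h+\delta)$ and $[h+\delta,h+2\delta)$ are the grams at offsets $0$ and $\delta$ of a strand. In the other occurrence, at most one of these $2\delta$ letters is the last letter of a piece. So one of the two factors lies in a single piece and is unaltered. By $(G_i)$(a) it has the same offset in that piece, which therefore starts at index $h$. This proves the claim.

For (2), a piece starts at some index $h\in[\Delta,k-\Delta]$ in both occurrences. The gram with indices in $[h-\delta-1,h-1)$ shows that the two preceding pieces have the same strand and the same length. Their last letters also agree. So they are equal words at different positions, which is impossible for phrases of $M$.

For (3), no piece starts at an index in $[\Delta,k-\Delta]$ in the given occurrence. By Claim \ref{cl:align}, the same is true of the earlier one. Hence the earlier one starts at an inner offset of the piece containing index $\Delta$. The gram with indices in $[\Delta,\Delta+\delta)$ shows that the strand is $y$ and the offset is $t$.
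\end{proof}

\section{Proofs of Section \ref{sub:kicks}}

Both proofs use the same remark. Let a piece of length $j\in(k,k+r]$, written after the priming, be followed by another piece. Let $o$ and $o'$ be the entries of $X$ in the two pieces. The phrases between these two boundaries have total length $j+o'-o$, and each starts at an offset in $(-\Delta,j-\Delta]$ of the first piece. There is at least one such phrase, since $o\le k-\Delta$. There are at most two, by \eqref{eq:min} and the inequality $2(k-\Delta)>k+r$.

\begin{proof}[Proof of Lemma \ref{lem:kick}]
We count the unsuitable lengths $j\in(k,k+r]$. Fix an active $X$. Its entry $o$ in the kick is determined by the preceding text and the first $k-\Delta$ letters of $z$, so it does not depend on $j$.

The wear of $z$ is at most $\Delta+2+2g\Delta\le3g\Delta$. By \eqref{eq:min} and Corollary \ref{cor:phrases}, each phrase between $o$ and the entry $o'$ in $B$ has length within $3g\Delta$ of $k$. Therefore
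\[
|j+o'-o-\kappa k|\le6g\Delta\qquad\text{for some }\kappa\in\{1,2\}.
\]
The forbidden values of $o'$ form the set $(-\Delta,2g\Delta)\cup E_X$. This set is a union of at most $g+1$ intervals of length at most $3g\Delta$. By the inequality above, each interval can be reached by at most $32g\Delta$ values of $j$.

There are at most $g$ active parsers, and fewer than $2g\Delta$ lengths have been used before. The number of unsuitable lengths is thus at most
\[
32g^2(g+1)\Delta+2g\Delta<g^4\Delta=r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renew}]
At the end of the round $z'\in D_M$, and no altered piece of $z'$ has been written. It remains to bound the wear for an active $X$.

The priming contributes at most $\Delta$. A later piece contributes only if the entry of $X$ is an inner offset. In step 2 the inner offsets are below $(g+1)\Delta$ and the entries are at least $2g\Delta$, so this step contributes nothing.

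In step 3, let $o_j$ be the entry in the prefix of length $j$, where $k+g\Delta<j\le k+r$. While the wear is at most $\Delta+2$, the phrases between consecutive entries have lengths in $(k-\Delta,k+2\Delta]$. So
\begin{equation}\label{eq:drift}
o_{j+1}>o_j-r-\Delta .
\end{equation}
Moreover, according as there are one or two such phrases,
\begin{equation}\label{eq:cases}
o_{j+1}\le o_j+k+2\Delta-j\qquad\text{or}\qquad o_{j+1}>k-r-3\Delta .
\end{equation}

Let $o_j$ be the first inner entry in step 3, so that $o_j<j-k+\Delta$. If there is none, or if fewer than two pieces follow it, we are done. If the first case of \eqref{eq:cases} occurred at both $j$ and $j+1$, we would get $o_{j+1}<3\Delta$ and then $o_{j+2}<5\Delta-g\Delta\le-\Delta$, which is impossible. So one of $o_{j+1}$ and $o_{j+2}$ exceeds $k-r-3\Delta$, and the wear at that point is at most $\Delta+2$.

By induction using \eqref{eq:drift}, this entry and all later ones exceed
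\[
k-r-3\Delta-r(r+\Delta)>r+\Delta .
\]
None of them is inner, so the wear does not grow again.
\end{proof}

\section{Proofs of Section \ref{sub:final}}

\begin{proof}[Proof of Lemma \ref{lem:block}]
The pieces of the carrier $x$ are its prefixes of lengths $k+1,\dots,\ell$ and at most $\Delta$ priming pieces. Their total length is $(1+o(1))\ell^2/2$. There are at most $c(\Delta+r+2g\Delta)=O(g^3\ell)$ other pieces. Each has length at most $2k$, so their total length is $o(\ell^2)$. Every piece is one phrase of $M$. This proves the first two assertions.

Fix an active $X$. For $t>-\Delta$, let $v(t)$ be the number of pieces of $x$, of length at least $t+\Delta$, in which $X$ has a boundary at offset $t$. By Corollary \ref{cor:phrases}, a phrase that starts at such a boundary after the priming has length at most $k+v(t)$.

After the priming, all entries in pieces of $x$ lie in $[2g\Delta,k-\Delta]$. By \eqref{eq:min}, the boundary after the entry lies beyond offset $k$. The choice of the sets $E_X$ ensures that no offset is the entry more than $\ell/g+1$ times. A priming piece contributes at most two boundaries, at offsets below $k$. Hence
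\begin{equation}\label{eq:entries}
v(t)\le\frac{\ell}{g}+1+\Delta\quad\text{for }t\le k,
\qquad\text{and}\qquad
\sum_{t\le k}v(t)\le\ell-k+2\Delta\le\ell .
\end{equation}

Put $e=\lceil\sqrt\ell\,\rceil$ and $V=\Delta+3e$. Note that $V=o(k)$.

\begin{claim}\label{cl:visits}
For every $t>k$ we have $v(t)\le V$.
\end{claim}

We use induction on $t$. A boundary counted by $v(t)$ is not an entry. So it ends a phrase $x[s..t-1]$ that starts at an offset $s\ge0$ of the same piece. Phrases are distinct, so different pieces give different values of $s$. We count these values.

By \eqref{eq:min}, at most $\Delta+e$ of them satisfy $t-s\le k+e$. All the others satisfy $v(s)>e$, and they are of two kinds.
\begin{itemize}
\item Those with $s\le k$ number at most $\ell/e\le e$, by \eqref{eq:entries}.
\item Those with $s>k$ satisfy $t-s\le k+V$ by induction, so they lie in $[t-k-V,t-k)$. This interval is shorter than any new phrase, so it contains at most one boundary in each piece. The sum of $v$ over it is at most $\ell$. Again there are at most $e$ such values.
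\end{itemize}
The total is at most $\Delta+3e$, which proves the claim.

Now take the prefix of $x$ of length $j>k$. By \eqref{eq:entries}, the phrase that starts at the entry ends by offset $2k+\ell/g+1$. So the phrases starting at offsets in $(k,j-\Delta]$ cover at least $j-3k-\ell/g$ letters. By Claim \ref{cl:visits}, each has length at most $k+V\le2m$. They end no later than the entry in the following kick, so they lie in the block. Summing over $j$, their number is at least
\[
\frac1{k+V}\sum_{j=k+1}^{\ell}\Bigl(j-3k-\frac{\ell}{g}\Bigr)=(1-o(1))\frac{\ell^2}{2m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $g$ to grow so slowly that $g(m)^5\le\inf\{f(n):n\ge\sigma^m\}$ for all large $m$. Let position $n$ lie in stage $m$, so that $\sigma^m\le n<\sigma^{m+2}$. By Lemmas \ref{lem:flags} and \ref{lem:block}, all but $o(n/m^2)$ of the first $n$ letters lie in complete blocks of positive index.

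In such a block of stage $m'$, the parser $M$ has $O(g(m')^4/m'^2)$ phrases per letter. Hence
\begin{equation}\label{eq:M}
P(S[0..n-1])
=o\Bigl(\frac n{m^2}\Bigr)+O\Bigl(g(m)^4\sum_{m'=m_0}^m\frac{\sigma^{m'}}{m'^2}\Bigr)
=O\Bigl(g(m)^4\frac{n}{\log^2n}\Bigr).
\end{equation}
For large $n$ this is at most $f(n)n/\log^2n$. Since $g\le\log m$, it also gives $R_{LZ}(S)=0$.

Next we show by induction on $i$ that $X_i$ either merges or is active in all sufficiently late stages. Suppose that this is true for every $h<i$, and that $X_i$ never merges. Let $m$ be large, and let $X_h$, with $h<i$, be a parser that has not merged before stage $m$. Then $X_h$ was active in stage $m-1$. By Lemma \ref{lem:block}, its dictionary has $\Omega(\sigma^m/m)$ words of length at most $2m<|b|$. By \eqref{eq:M}, $D_M$ has only $o(\sigma^m/m)$ words throughout stage $m$. So $X_h$ has a private word shorter than $b$ at its turn. Lemma \ref{lem:active} now shows that $X_i$ is active in stage $m$.

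Finally, let $X$ be the parser of a variant $S'$ that does not merge. For large $m$, it is active in all stages from $\lceil m/2\rceil$ to $m$. The complete blocks of positive index in these stages cover all but $o(n)$ of the first $n$ letters. By Lemma \ref{lem:block}, the number of phrases of $X$ up to position $n$ is at least
\[
(1-o(1))\frac nm=(1-o(1))\frac n{\log n}.
\]
Its text at this position is the prefix of $S'$ of length $n-d+|u|$. Therefore $\rho_{LZ}(S')=1$.
\end{proof}

\section{Proof of Theorem \ref{th:lower}}

\begin{proof}
Let $X$ be the parser of the variant $S'=(u,d)$. Take a large $n$ satisfying the hypothesis, and put $G=\lceil Cn/\log^2n\rceil$. Consider the phrases completed by $X$ up to position $n$. At most $|u|$ of them meet $u$. At most $G$ have a boundary of $M$ in their interior. At most $2G$ have length at most $\log G$. Let $Q$ be the number of remaining phrases.

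Each remaining phrase is a factor of a word of $D_M$. Since $D_M$ is prefix-closed, it is a suffix of a nonempty word of $D_M$. So at most $G$ of these phrases have any given length, as observed in \cite{LP}. The $h$-th shortest of them therefore has length at least $\log G-1+h/G$. Summing over $h$ gives
\[
n\ge Q(\log G-1)+\frac{Q^2}{2G}.
\]
Put $q=Q\log n/n$. Since $\log G\sim\log n$, we obtain
\[
q+\frac{q^2}{2C}\le1+o(1),\qquad\text{and so}\qquad q\le\sqrt{C^2+2C}-C+o(1).
\]
The parser $X$ has at most $Q+3G+|u|=(q+o(1))n/\log n$ phrases, on a text of length $n+O(1)$. This holds for infinitely many $n$, which proves the theorem.
\end{proof}

\end{document}
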